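\documentclass{amsart}
\usepackage{amssymb,mathtools,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Murmurations of real Dirichlet characters in short windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Oliver and Pozdnyakov computed the murmuration density of real Dirichlet characters under GRH, using a smooth weight and a window of primes of length $X^\delta$ with $\delta>3/4$. We prove their formula for all weights of bounded variation, sharp cut-offs included, for $\delta>3/5$ unconditionally and for $\delta>1/2$ under GRH. Under GRH, for every $\delta\in(0,1)$ the formula is equivalent to the prime number theorem for real characters in the same window, and it holds in mean over the position of the window.
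\end{abstract}

\maketitle

\section{Introduction}

A murmuration is an oscillation in the average $p$th coefficient of a family of $L$-functions which depends only on the ratio of $p$ to the conductor. The first examples were observed for elliptic curves \cite{HLOP}, and Zubrilina proved one for holomorphic newforms \cite{Z}. In thinner families one also averages over a window of primes. This leads to Sarnak's murmuration density \cite{S23}, which Rubinstein and Sarnak evaluated for a family of real characters. The shorter the window, the stronger the statement.

We study the real family of Lee, Oliver and Pozdnyakov \cite{LOP}. Write $\mathcal G$ for the set of odd squarefree integers of either sign. By a \textsl{weight} we mean a compactly supported function $\Phi:\mathbb R\to\mathbb R$ of bounded variation. Put
\[
S_\Phi(p)=\frac{\sqrt p}{X}\sum_{d\in\mathcal G}\Phi\Big(\frac dX\Big)\leg{8d}{p},\qquad
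M_\Phi(y,X;H)=\frac{\log X}{H}\sum_{p\in[yX,\,yX+H]}S_\Phi(p),
\]
where $p$ always denotes a prime, and let $\wt\Phi(\xi)=\int(\cos 2\pi\xi x+\sin2\pi\xi x)\Phi(x)\,dx$. Theorem~1.2 of \cite{LOP} states that
\begin{equation}\label{main}
\lim_{X\to\infty}M_\Phi(y,X;X^\delta)=M_\Phi(y)\coloneqq\frac12\sum_{a\ge1\text{ odd}}\frac{\mu(a)}{a^2}\sum_{m\ge1}(-1)^m\wt\Phi\Big(\frac{m^2}{2a^2y}\Big),
\end{equation}
provided that the Generalized Riemann hypothesis (GRH) holds, $\Phi\geq0$ is smooth, and $\frac34<\delta<1$. On numerical evidence, the authors suggest that \eqref{main} persists for $\delta=\frac23$ and for sharp cut-offs. The analogues obtained since by Gao--Zhao \cite{GZ} and Dong--Gao \cite{DG} have the same three restrictions. Cowan \cite{C24} treats cumulative sums over prime powers under GRH, and observes that the ratios conjecture would give access to windows with $\delta>\frac12$. Our first theorem confirms both suggestions of \cite{LOP}, and does so without GRH.

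\begin{theorem}\label{thm1}
Fix $y>0$ and a weight $\Phi$. Equation~\eqref{main} holds
\begin{enumerate}
\item[(i)] unconditionally, for every $\delta\in(\frac35,1)$;
\item[(ii)] under GRH, for every $\delta\in(\frac12,1)$.
\end{enumerate}
\end{theorem}

A proof of GRH for Dirichlet $L$-functions was announced by Alp\"oge in November 2026 (see the account in \cite[Section~6.2]{G26}). We have not checked it, and we keep GRH as an explicit hypothesis. If it is granted, every statement below is unconditional. The statements that we call unconditional use only classical zero-free regions and density estimates.

One expects \eqref{main} for all $\delta\in(0,1)$. We do not prove this, but we identify the obstruction exactly. For $k\neq0$, let
\[
E_k(y,X;H)=\frac{\log X}{H}\sum_{p\in[yX,\,yX+H]}\leg kp .
\]

\begin{theorem}\label{thm2}
Assume GRH, and fix $y>0$ and $\delta\in(0,1)$. The following are equivalent:
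\begin{enumerate}
\item[(a)] equation~\eqref{main} holds for every weight $\Phi$;
\item[(b)] equation~\eqref{main} holds for every smooth weight $\Phi\ge0$;
\item[(c)] for every integer $k\ne0$, we have $E_k(y,X;X^\delta)\to\mathbf 1_{k=\square}$ as $X\to\infty$.
\end{enumerate}
\end{theorem}

Taking $y=k=1$, we see that extending Theorem~\ref{thm1}(ii) to any $\delta\le\frac12$ would prove Legendre's conjecture for all large squares, which is open even under GRH. If the convergence is measured in mean over $y$, then the whole range is accessible.

\begin{theorem}\label{thm3}
Fix a weight $\Phi$ and $0<y_1<y_2$, and let $H=H(X)=o(X)$. Suppose either that GRH holds and $H/\log^2X\to\infty$, or that $H\ge X^\delta$ for some fixed $\delta>\frac16$. Then
\[
\lim_{X\to\infty}\int_{y_1}^{y_2}|M_\Phi(y,X;H)-M_\Phi(y)|\,dy=0.
\]
\end{theorem}

As in \cite{LOP}, we write $\mu^2(d)=\sum_{a^2\mid d}\mu(a)$ and use Soundararajan's Poisson formula \cite{S00} for small $a$. The exponent $\frac34$ arises there from taking absolute values over $a$. We keep the sign of $\mu(a)$, as Montgomery and Vaughan do when counting squarefree numbers \cite{MV}, and we use a sieve to reduce to boundedly many dual frequencies. Without GRH, the saving from $\mu(a)$ is smaller than any power of $X$. We therefore need a mean value in short windows which loses only logarithms. Write $\chi_p=\leg{\cdot}{p}$.

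\begin{theorem}\label{thm4}
There is an absolute constant $C$ such that, for fixed $\delta\in(\frac35,1]$ and $1\le Y\le X^{1/8}$,
\[
\sum_{p\in[X,X+X^\delta]}\int_{-Y}^Y|L(\tfrac12+it,\chi_p)|^2dt\ll X^\delta Y(\log X)^C .
\]
\end{theorem}

For the second moment over a full range of discriminants, see Jutila \cite{J81}. Quadratic $L$-values are coefficients of Eisenstein series of half-integral weight \cite{GH}, and $\frac35$ is the classical exponent in the Rankin--Selberg problem \cite{R39}. Our proof is direct. It combines a Farey dissection and a transformation formula, in the manner of \cite{J87}, with a switch to the complementary divisor, as in \cite{DFI}.

The paper is arranged as follows. Section~\ref{s2} collects preliminary lemmas. In Section~\ref{s3}, we deduce Theorems~\ref{thm1}--\ref{thm3} from a single estimate, Proposition~\ref{key}. Section~\ref{s4} proves that estimate under GRH. Section~\ref{s5} proves Theorem~\ref{thm4}, and Section~\ref{s6} proves the estimate unconditionally.

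\section{Background}\label{s2}

\subsection{Notation and quoted results}
Let $X$ be large, and let $I$ be an interval of length $H$ inside $[X/C_0,C_0X]$, where $C_0$ is fixed. We write
\[
T=X/H,\qquad \|f\|^2=\frac1H\sum_{p\in I}|f(p)|^2,\qquad e(x)=e^{2\pi ix},\qquad \wh f(\xi)=\int f(x)e(-x\xi)\,dx .
\]
The number $\eps>0$ is arbitrarily small and may change from line to line, and \textsl{negligible} means $O(X^{-100})$. Implied constants may depend on $\Phi,\delta,C_0,\eps$ and on any exponent $j$ of decay. We fix a Schwartz function $\Omega\ge0$ with $\Omega\ge1$ on $[-1,1]$ and with $\wh\Omega$ supported in $[-1,1]$.

The character $\leg{4k}{\cdot}$ is principal exactly when $k$ is a square. For fixed $k\neq0$, we may therefore quote two facts about primes in short intervals.
\begin{enumerate}
\item[(P1)] We have $E_k(y,X;X^\delta)\to\mathbf 1_{k=\square}$ for $\frac7{12}<\delta<1$, and under GRH for $\frac12<\delta<1$.
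\item[(P2)] Under either hypothesis of Theorem~\ref{thm3}, we have $E_k(\,\cdot\,,X;H)\to\mathbf 1_{k=\square}$ in $L^1[y_1,y_2]$.
\end{enumerate}
The unconditional parts are the standard consequences of Huxley's density estimate for a fixed Dirichlet $L$-function \cite{H72,R76}. The conditional parts follow from \cite[Theorem~5.15]{IK} and from Selberg's variance bound, which for a fixed character $\chi$ reads
\[
\int_x^{2x}\Big|\sum_{u<n\le u+h}\Lambda(n)\chi(n)-\mathbf 1_{\chi\text{ principal}}\,h\Big|^2du\ll hx\log^2x\qquad(1\le h\le x);
\]
see \cite{P76}. We also use Heath-Brown's large sieve \cite[Corollary~2]{HB} in the form
\begin{equation}\label{HB}
\sum_{2<p\le N}\Big|\sum_{n\le N}c_n\chi_p(n)\Big|^2\ll N^{1+\eps}\sum_{n_1n_2=\square}|c_{n_1}c_{n_2}| .
\end{equation}

\subsection{Lemmas on the weight}
Fix an even smooth function $\rho$, supported in $[-1,1]$ and of integral $1$. Put $\Phi_U(x)=\int\Phi(x-v/U)\rho(v)\,dv$ and $\Phi_\infty=\Phi$. For $1\le A,U\le\infty$, define
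\[
\Psi_{A,U}(\xi)=\sum_{a\le A\text{ odd}}\frac{\mu(a)}{a^2}\wt\Phi_U\Big(\frac{\xi}{a^2}\Big),\qquad \Psi=\Psi_{\infty,\infty}.
\]

\begin{lemma}\label{Psi}
Uniformly in $A$ and $U$, we have
\[
\xi\Psi_{A,U}'(\xi)\ll1,\qquad \Psi_{A,U}(\xi)\ll(1+|\xi|)^{-1/2}\log^{-3}(2+|\xi|).
\]
Under the Riemann hypothesis, $\Psi(\xi)\ll(1+|\xi|)^{-3/5+\eps}$.
\end{lemma}

\begin{proof}
The functions $\Phi_U(x)$ and $x\Phi_U(x)$ have uniformly bounded support and variation. Hence $\wt\Phi_U$ and its derivative are $O(1/(1+|\xi|))$. This gives the first bound, and the others for bounded $\xi$.

For large $|\xi|$, the terms $a\le B$ contribute $O(B/|\xi|)$. The function $v^{-2}\wt\Phi_U(\xi/v^2)$ is $O(v^{-2})$, with derivative $O(v^{-3})$. By partial summation and the prime number theorem, the terms $a>B$ contribute $O(B^{-1}\log^{-6}B)$. Under the Riemann hypothesis they contribute $O(B^{-3/2+\eps})$. Take $B=|\xi|^{1/2}\log^{-3}|\xi|$ and $B=|\xi|^{2/5}$ respectively.
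\end{proof}

Clearly $\Psi_{A,U}\to\Psi$ locally uniformly as $A,U\to\infty$. By dominated convergence, the series in \eqref{main} converges for every weight, and
\begin{equation}\label{MPsi}
M_\Phi(y)=\frac12\sum_{m\ge1}(-1)^m\Psi\Big(\frac{m^2}{2y}\Big).
\end{equation}
The last series converges uniformly for $y\in[y_1,y_2]$.

The function $\psi(v)=\int_{v/2}^v\rho$ is smooth and supported in $[-2,2]$, and
\begin{equation}\label{LP}
\Phi_U(x)-\Phi_{U/2}(x)=\int\psi(U(x-u))\,d\Phi(u).
\end{equation}
A \textsl{bump of scale $U$} is a function $\phi(x)=\psi(U(x-u))$ with $u\in\operatorname{supp}\Phi$. We also count $\Phi_1$ as a bump, with $U=1$ and $u=0$. To a bump we attach the number $Y=1+|u|U$, so that $1\le Y\ll U$. Its support has length $O(1/U)$. On the support, $|x|\asymp Y/U$ if $Y\ge5$, and $|x|\ll1/U$ otherwise. Integration by parts gives, for every $j$,
\begin{equation}\label{mellin}
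\int_0^\infty\phi(\pm x)x^{-1/2+it}dx\ll(UY)^{-1/2}(1+|t|/Y)^{-j}.
\end{equation}

For smooth compactly supported $\phi$, we have $S_\phi=\sum_{a\text{ odd}}\mu(a)S_{\phi,a}$, where
\begin{equation}\label{poisson}
S_{\phi,a}(p)\coloneqq\frac{\sqrt p}X\sum_{b\text{ odd}}\phi\Big(\frac{a^2b}X\Big)\leg{2b}p
=\frac1{2a^2}\sum_{k\ne0}(-1)^k\leg kp\wt\phi\Big(\frac{kX}{2a^2p}\Big).
\end{equation}
Only $a\ll\sqrt X$ occur, so $p\nmid a$. The second equality is Poisson summation \cite[Lemma~2.6]{S00}. Put
\[
S^A_\phi=\sum_{\substack{A<a\le2A\\ a\text{ odd}}}\mu(a)S_{\phi,a},\qquad
\mathcal M_A(t)=\sum_{\substack{A<a\le2A\\ a\text{ odd}}}\frac{\mu(a)}{a^{1+2it}} .
\]
For a bump $\phi$, Mellin inversion in the sum over $b$, together with \eqref{mellin}, gives
\begin{equation}\label{direct}
S_\phi^A(p)\ll(UY)^{-1/2}\int|L(\tfrac12+it,\chi_p)\,\mathcal M_A(t)|\,(1+|t|/Y)^{-j}dt .
\end{equation}

\subsection{Lemmas on character sums}

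\begin{lemma}\label{sieve}
If $K\le H^{1/10}$, then
\[
\sum_{p\in I}\Big|\sum_{0<|k|\le K}c_k\leg kp\Big|^2\ll\frac H{\log H}\sum_{k_1k_2=\square}|c_{k_1}c_{k_2}| .
\]
\end{lemma}

\begin{proof}
Majorize the primes in $I$ by the Selberg sieve $\nu(n)=(\sum_{d\mid n}\lambda_d)^2$. Here $|\lambda_d|\le1$, the $\lambda_d$ are supported on $d\le H^{1/4}$, and $\sum_{n\in I}\nu(n)\ll H/\log H$. Now expand $\sum_{n\in I}\nu(n)|\sum_kc_k\leg{4k}n|^2$. The pairs with $k_1k_2=\square$ give the stated bound. Every other pair gives a non-principal character of modulus $O(K^2)$, whose sum against $\nu$ is $O(H^{1/2}K^2)$. These pairs contribute $O(H^{1/2}K^3\sum|c_k|^2)$, which is acceptable.
\end{proof}

\begin{lemma}\label{PV}
Let $D_p(t)=\sum_{1\le k\le K}c_k\chi_p(k)k^{-it}$, with $K\le X$ and $|c_k|\le k^{-1/2}$. For $Y\ge1$,
\[
\|D_p(0)\|^2\ll X^\eps\Big(1+\frac{K^2}H\Big),\qquad \frac1Y\int_{-Y}^Y\|D_p(t)\|^2dt\ll X^\eps\Big(1+\frac{K^2}{YH}\Big).
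\]
\end{lemma}

\begin{proof}
Extend the sum over $p$ to all odd integers in $I$, and expand the square. The pairs with $k_1k_2=\square$ contribute $O(X^\eps)$. By P\'olya--Vinogradov, each other pair contributes $O(H^{-1}\log X)$. For the second bound, insert $\Omega(t/Y)$. Only $O(K^2/Y)$ pairs with $k_1\ne k_2$ survive the integration over $t$.
\end{proof}

\section{Proof of Theorems~\ref{thm1}--\ref{thm3}}\label{s3}

The following estimate is proved in Sections~\ref{s4} and~\ref{s6}.

\begin{proposition}\label{key}
Let $H=X^\delta$ with $0<\delta\le0.61$, and suppose that $\delta>\frac35$ or that GRH holds. Put $\kappa=\delta/200$ and $A_0=X^\kappa$, and let $U_0$ be the power of $2$ in $[X^{12\kappa},2X^{12\kappa})$. Let $\phi$ be a bump of scale $1\le U\le2X$, and let $\frac12\le A\ll\sqrt X$. If $A\ge A_0$ or $U\ge U_0$, then
\[
\|S_\phi^A\|\ll(\log X)^{-4}.
\]
\end{proposition}

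\subsection{Reduction to finitely many frequencies}
Define
\[
\mathcal R_K(p)=S_\Phi(p)-\frac12\sum_{0<|k|\le K}(-1)^k\leg kp\Psi\Big(\frac{kX}{2p}\Big).
\]

\begin{proposition}\label{trunc}
Let $H=X^\delta$ with $0<\delta\le1$, and suppose that $\delta>\frac35$ or that GRH holds. Then
\[
\lim_{K\to\infty}\limsup_{X\to\infty}\ \sup_I\ \frac{\log X}H\sum_{p\in I}|\mathcal R_K(p)|=0 .
\]
\end{proposition}

\begin{proof}
Covering $I$ by shorter intervals, we may assume that $\delta\le0.61$. Let $U_*$ be the power of $2$ in $[X,2X)$. The difference $|\Phi(d/X)-\Phi_{U_*}(d/X)|$ is bounded by a constant times the variation of $\Phi$ on $[(d-1)/X,(d+1)/X]$. Hence $S_\Phi=S_{\Phi_{U_*}}+O(X^{-1/2})$.

Decompose $\Phi_{U_*}$ dyadically by \eqref{LP}, and split the sum over $a$ into blocks with $A=2^iA_0$, $i\in\mathbb Z$. There are $O(\log^2X)$ pairs $(A,U)$. By Proposition~\ref{key} and Cauchy's inequality, the pairs with $A\ge A_0$ or $U>U_0$ contribute $o(1)$ to the mean in question. By \eqref{poisson}, the other pairs add up to
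\[
\frac12\sum_{k\ne0}(-1)^k\leg kp\Psi_{A_0,U_0}\Big(\frac{kX}{2p}\Big).
\]
Since $\wt\Phi_{U_0}(\xi)=\wt\Phi(\xi)\wh\rho(\xi/U_0)$, the terms with $|k|>K_1=X^{15\kappa}$ are negligible. In the terms with $|k|\le K$, we may replace $\Psi_{A_0,U_0}$ by $\Psi$ with error $o(1)$.

In the terms with $K<|k|\le K_1$, replace $p$ by an endpoint of $I$ in the argument of $\Psi_{A_0,U_0}$. By Lemma~\ref{Psi}, this costs $O(K_1H/X)=o(1)$. As $K_1\le H^{1/10}$, Lemmas~\ref{Psi} and~\ref{sieve} show that the square of the mean of these terms is
\[
\ll\sum_{k_0\ge1}\frac1{k_0}\bigg(\sum_{m:\ k_0m^2>K}\frac1{m\log^3(2k_0m^2)}\bigg)^2 .
\]
The inner sum is $O(\log^{-2}2k_0)$, and it tends to $0$ as $K\to\infty$. The result follows by dominated convergence.
\end{proof}

\subsection{Deduction of the theorems}
Take $I=[yX,yX+X^\delta]$ with $\delta<1$. Then $p/X\to y$, and $E_k=E_k(y,X;X^\delta)$ is bounded by Lemma~\ref{sieve}. Under the hypothesis of Proposition~\ref{trunc}, we obtain
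\begin{equation}\label{expansion}
\lim_{K\to\infty}\limsup_{X\to\infty}\bigg|M_\Phi(y,X;X^\delta)-\frac12\sum_{0<|k|\le K}(-1)^k\Psi\Big(\frac k{2y}\Big)E_k\bigg|=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Combine \eqref{expansion} with (P1) and \eqref{MPsi}, noting that $\frac7{12}<\frac35$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The same argument shows that (c) implies (a), and (a) contains (b). Assume (b). By linearity, \eqref{main} then holds for every smooth weight. Take any sequence $X\to\infty$ along which all the $E_k$ converge, and put $e_k=\lim E_k-\mathbf 1_{k=\square}$. By a diagonal argument, it suffices to show that every $e_k$ vanishes.

We have $e_{km^2}=e_k$. By Lemma~\ref{sieve} and duality, the sum of $|e_k|^2$ over squarefree $k$ is finite. It follows that $\sum|e_k||k|^{-\sigma}<\infty$ for $\sigma>\frac12$.

Equations~\eqref{main}, \eqref{MPsi} and \eqref{expansion} give $\sum_k(-1)^ke_k\Psi(k/2y)=0$. Apply this to all dilates of a non-zero smooth weight which is even (sign $+$) or odd (sign $-$). The function $\Psi$ has the same parity as the weight, so
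\[
\sum_{k\ge1}(-1)^k(e_k\pm e_{-k})\Psi(\lambda k)=0\qquad\text{for all }\lambda>0 .
\]
By Lemma~\ref{Psi}, the Mellin transform in $\lambda$ converges absolutely for $\frac12<\Re s<\frac35$. In this strip,
\[
\sum_{k\ge1}\frac{(-1)^k(e_k\pm e_{-k})}{k^s}\cdot\int_0^\infty\Psi(\lambda)\lambda^{s-1}d\lambda=0 .
\]
The function $\Psi$ is entire, and its $n$th Taylor coefficient is that of $\wt\Phi$ multiplied by $\sum_{a\text{ odd}}\mu(a)a^{-2-2n}\ne0$. Hence the integral is not identically zero. The Dirichlet series therefore vanishes for both signs, and so $e_k=0$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
A given prime lies in $[yX,yX+H]$ for a set of $y$ of measure $H/X$. Hence
\[
\int_{y_1}^{y_2}\frac{\log X}H\sum_{p\in[yX,yX+H]}|\mathcal R_K(p)|\,dy\le\frac{\log X}X\sum_{y_1X\le p\le y_2X+H}|\mathcal R_K(p)| .
\]
By Proposition~\ref{trunc} with $\delta=1$, the upper limit of the right side tends to $0$ as $K\to\infty$. In the terms with $|k|\le K$, we have $\Psi(kX/2p)=\Psi(k/2y)+o(1)$. The theorem now follows from (P2) and \eqref{MPsi}.
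\end{proof}

\section{Proof of Proposition~\ref{key} under GRH}\label{s4}

We use three standard consequences of GRH:
\[
L(\tfrac12+it,\chi_p)\ll(X+|t|)^\eps,\qquad \mathcal M_A(t)\ll A^{-1/2}(X+|t|)^\eps,\qquad \sum_{k\le N}\chi(k)\ll N^{1/2}(rN)^\eps,
\]
where $\chi$ is any non-principal character modulo $r$. If $A\ge A_0$, then the first two bounds and \eqref{direct} give $S_\phi^A(p)\ll X^{\eps-\kappa/2}$.

Now suppose that $A<A_0$ and $U\ge U_0$. We claim that
\begin{equation}\label{twist}
\sum_{k\le N}\chi_p(k)e(k\theta)\ll X^\eps N^{5/6}\qquad(\theta\in\mathbb R,\ 1\le N\le X^{5/4}).
\end{equation}
Choose a reduced fraction $r/q$ with $q\le N^{2/3}<p$ and $|\theta-r/q|\le1/(qN^{2/3})$. Sort $k$ according to $g=(k,q)$, and expand $e(rk/q)$ in characters modulo $q/g$. The Gauss sums have size at most $\sqrt q$, and the products of these characters with $\chi_p$ are non-principal. So every partial sum of $\chi_p(k)e(rk/q)$ up to $N$ is $O(X^\eps(qN)^{1/2})$. Partial summation costs a factor $1+N^{1/3}/q$, and \eqref{twist} follows.

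The function $\wt\phi(\xi)$ is a linear combination of the two functions $U^{-1}e(\mp u\xi)\wh\psi(\pm\xi/U)$. Equations~\eqref{poisson} and~\eqref{twist}, with partial summation, therefore give $S_{\phi,a}(p)\ll X^\eps(a^2U)^{-1/6}$. Summing over $a$, we find that $S^A_\phi(p)\ll X^\eps A_0U_0^{-1/6}\ll X^{\eps-\kappa}$. \qed

\section{Proof of Theorem~\ref{thm4}}\label{s5}

From now on, $H=X^{3/5+\eta}$ with $0<\eta\le\frac1{100}$, and $Q=H^{1/2}$. In this section $Y\ge1$ is a free parameter, and we treat two ranges together:
\begin{equation}\label{ranges}
Y\ll X^{1/8}\ \text{ with }\ \Delta=1,\qquad\qquad Y\ll X^{0.31}\ \text{ with }\ \Delta=T/Q=X^{1/10-3\eta/2}.
\end{equation}
After subdividing the interval, Theorem~\ref{thm4} is the first case of the following.

\begin{proposition}\label{second}
In either range of \eqref{ranges}, we have $\displaystyle\frac1Y\int_{-Y}^Y\|L(\tfrac12+it,\chi_p)\|^2dt\ll\Delta(\log X)^C$.
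\end{proposition}

\subsection{Reduction to Gauss sums}
Let $\omega$ be a function of period $4$ which is bounded by $1$ and vanishes on even integers. For $k\ge1$, put $\vartheta(r,k)=\omega(k)\leg rk$. For a smooth function $V$ supported in $[1,2]$, define
\[
c_\tau(n)=\sum_kV\Big(\frac kK\Big)k^{i\tau}\sum_{r\bmod k}\vartheta(r,k)e\Big(\frac{rn}k\Big).
\]

\begin{lemma}\label{gauss}
Let $\frac12\le K\le(XY)^{1/2}X^{1/1000}$, and put $\Gamma=1+K^2/(XY)$. In either range of \eqref{ranges}, and uniformly for $V$ in a bounded family,
\[
\frac1Y\int_{-Y}^Y\sum_{n\in I}|c_\tau(n)|^2d\tau\ll HK^2\,\Gamma\Delta(\log X)^3 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{second}, assuming Lemma~\ref{gauss}]
For odd $k$, let $\epsilon_k$ be $1$ or $i$ according as $k\equiv1$ or $3\bmod4$. If $p\nmid k$, then $\sum_{r\bmod k}\leg rke(rp/k)=\mu^2(k)\leg pk\epsilon_k\sqrt k$. By quadratic reciprocity, there is a choice of $\omega$, depending only on $p\bmod 4$, for which
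\[
c_\tau(p)=\sum_{k\text{ odd}}\mu^2(k)\chi_p(k)k^{1/2+i\tau}V(k/K).
\]
Write a general $k$ as $2^if^2k_0$, with $f$ odd and $k_0$ odd and squarefree. Minkowski's inequality over $i$ and $f$, together with Lemma~\ref{gauss}, gives
\begin{equation}\label{partial}
\frac1Y\int_{-Y}^Y\Big\|K^{-1/2}\sum_k\chi_p(k)k^{i\tau}V(k/K)\Big\|^2d\tau\ll\Gamma\Delta(\log X)^5 .
\end{equation}

For $|t|\le Y$ and $\sigma>0$, the approximate functional equation \cite[Theorem~5.3]{IK} gives
\[
|L(\tfrac12+it,\chi_p)|\le\bigg|\sum_k\frac{\chi_p(k)}{k^{1/2+it}}\int_{(\sigma)}k^{-w}g_{p,t}(w)\frac{dw}w\bigg|,\qquad g_{p,t}(w)\ll(XY)^{\sigma/2}e^{-|\Im w|},
\]
with $g_{p,t}$ holomorphic for $\Re w>0$. Split the sum smoothly into ranges $k\asymp K$, and choose $\sigma$ separately in each range. The ranges with $K>(XY)^{1/2}X^{1/1000}$ are negligible, as we see by taking $\sigma$ large. In the others, take $\sigma=1/\log X$ if $K^2\le XY$, and $\sigma=2$ otherwise, so that $(XY/K^2)^\sigma\Gamma\ll1$. Truncate the integral at $|\Im w|=\log^2X$, and apply \eqref{partial} with $Y+\log^2X$ in place of $Y$.
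\end{proof}

\subsection{Lemmas for the Farey dissection}

\begin{lemma}\label{recip}
To each class in $\mathrm{SL}_2(\mathbb Z/4\mathbb Z)$ one can attach a function $\lambda(j,m)$, defined for integers $j$ and $m\ne0$, with the following properties. It is bounded by $1$, has period $16m$ in $j$, and vanishes unless $(j,m)=1$. If $\gamma=\left(\begin{smallmatrix}a&b\\q&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$ lies in the class and $q\ge1$, then there is a constant $\xi_\gamma$ of modulus $1$ such that
\[
\vartheta(aj+bm,\,qj+dm)=\xi_\gamma\lambda(j,m)\qquad\text{whenever }m\neq0\text{ and }qj+dm\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\theta(z)=\sum_{n\in\mathbb Z}e(n^2z)$ and $\theta_\gamma(z)=(qz+d)^{-1/2}\theta(\gamma z)$. Since $\theta^4$ is a modular form of weight $2$ on $\Gamma_0(4)$, the function $\theta_\gamma^4$ depends only on $\gamma\bmod4$ and has period $4$. So $\theta_\gamma$ has period $16$, and is determined by $\gamma\bmod 4$ up to a fourth root of unity.

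Put $(r,k)=(aj+bm,qj+dm)$, so that $r$ and $k$ are coprime exactly when $j$ and $m$ are. Suppose that they are coprime and that $k\ge1$ is odd. As $v\to0^+$, we have $\gamma(j/m+iv)=r/k+w$ with $w\sim ivm^2/k^2$. The evaluation of the quadratic Gauss sum gives $\theta(r/k+w)\sim\epsilon_k\leg rk(-2ikw)^{-1/2}$. Hence
\[
\lim_{v\to0^+}(2v|m|)^{1/2}\theta_\gamma(j/m+iv)=\iota\,\epsilon_k\leg rk,
\]
where $\iota=1$ if $m>0$ and $\iota=-i$ if $m<0$. By periodicity, the limit also exists, with modulus $1$, for coprime $j,m$ with $k$ odd and negative.

The residue of $k$ modulo $4$ depends only on $j$, $m$ and $\gamma$ modulo $4$. Fix one $\gamma$ in the class. Define $\lambda(j,m)$ to be $\omega(k)(\iota\epsilon_k)^{-1}$ times this limit when $(j,m)=1$ and $k$ is odd, and to be $0$ otherwise.
\end{proof}

The next lemma is the source of the exponent $\frac35$.

\begin{lemma}\label{bilinear}
Let $w_1\ge0$ be smooth and supported on $x\asymp X$, with $\int|w_1^{(j)}|\ll H^{1-j}$ for all $j\geq0$. Let $1\le L\ll T$, and let $\beta_l$ be complex numbers supported on positive integers $l\asymp L$. Then
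\[
\sum_{q\le Q}\frac1q\sum_{d\bmod16q}\int w_1(x)\Big|\sum_l\beta_l\,e\Big(\frac{ld}{16q}\pm\frac{\sqrt{xl}}{2q}\Big)\Big|^2dx\ll HQ\sum_l|\beta_l|^2 .
\]
\end{lemma}

\begin{proof}
Normalize so that $\sum|\beta_l|^2=1$. The sum over $d$ forces $l_1\equiv l_2\bmod16q$, and the diagonal $l_1=l_2$ contributes $O(HQ)$. By symmetry, it remains to treat $l_1-l_2=16qh$ with $h\ge1$. In these terms the phase is
\[
g=\frac{\sqrt x(\sqrt{l_1}-\sqrt{l_2})}{2q}=\frac{8h\sqrt x}{\sqrt{l_1}+\sqrt{l_2}} .
\]
Integration by parts in $x$ shows that the terms with $h>h_0=X^\eps\sqrt{XL}/H$ are negligible.

Fix $x$, a value $h\le h_0$, and a class $l_0\bmod16h$, and write $l_i=l_0+16hj_i$. The condition $q\le Q$ becomes $1\le j_1-j_2\le Q$. Cut the ranges of $j_1$ and $j_2$ into blocks of length $Q$, so that each block interacts with $O(1)$ others. Within a pair of blocks, detect the condition by a Fourier integral, at the cost of a factor $O(\log X)$.

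It now suffices to bound the operator norm of the matrix $(e(g))_{j_1,j_2}$ on a pair of blocks. We have
\[
\frac{\partial^2g}{\partial j_1\partial j_2}=\frac{1024\,h^3\sqrt x}{\sqrt{l_1l_2}\,(\sqrt{l_1}+\sqrt{l_2})^3}\asymp\Theta\coloneqq h^3X^{1/2}L^{-5/2},
\]
and this derivative is decreasing in $j_1$. Cut the block of $j_2$ into $O(1+\Theta Q)$ pieces of length at most $c/\Theta$, with $c$ a small constant. For $j_2\ne j_2'$ in one piece, the function $j_1\mapsto g(j_1,j_2)-g(j_1,j_2')$ has a monotone derivative of size $\asymp\Theta|j_2-j_2'|$, and this derivative is at most $\frac12$ in absolute value. By the Kusmin--Landau inequality, the corresponding exponential sum over $j_1$ is $O(1/(\Theta|j_2-j_2'|))$.

By Schur's test, each piece has squared norm $O(Q+\Theta^{-1}\log X)$. Adding over the pieces, the norm of the matrix is $O((Q\Theta^{1/2}+\Theta^{-1/2})\log X)$. The off-diagonal terms therefore contribute
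\[
\ll HX^\eps\sum_{h\le h_0}\big(Q\Theta^{1/2}+\Theta^{-1/2}\big)\ll HX^{\eps}\big(QX^{3/2}H^{-5/2}+L^{5/4}X^{-1/4}\big).
\]
This is $O(HQ)$, because $X^{3/2}H^{-5/2}=X^{-5\eta/2}$, while $L\ll X^{2/5}$ and $Q\ge X^{3/10}$.
\end{proof}

\subsection{Proof of Lemma~\ref{gauss}}
\textsl{Dissection.} Let $x_0$ be the left endpoint of $I$, and put $w(x)=\Omega((x-x_0)/H)$. Then $\wh w$ is supported in $[-1/H,1/H]$. By Poisson summation,
\[
F(\alpha)\coloneqq\sum_nw(n)c_\tau(n)e(-n\alpha)=\sum_k\sum_{r\in\mathbb Z}V\Big(\frac kK\Big)k^{i\tau}\vartheta(r,k)\,\wh w\Big(\alpha-\frac rk\Big).
\]
Parseval's identity and Dirichlet's approximation theorem give
\[
\sum_{n\in I}|c_\tau(n)|^2\le\sum_{q\le Q}\ \sum_{\substack{a\bmod q\\(a,q)=1}}\int_{|\beta|\le1/(qQ)}|F(a/q+\beta)|^2d\beta .
\]
Complete $(a,q)$ to a matrix $\gamma$ as in Lemma~\ref{recip}, with $0\le d<q$. For fixed $q$, distinct $a$ give distinct $d$. Substitute $(r,k)=(aj+bm,qj+dm)$, so that $a/q-r/k=m/(qk)$. The support of $\wh w$ forces $|m|\le4K/Q$.

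If $m=0$, then $\vartheta(r,k)$ vanishes unless $(r,k)=(a,q)$, and this requires $q\le2K$. These terms contribute $O(HK^2)$.

Divide the other terms into $O(\log X)$ sets, according to the class of $\gamma\bmod4$, the sign $\pm$ of $m$, and a dyadic range $R\le|m|<2R$ with $1\le R\le4K/Q$. In each set, extend the integral over $\beta$ to $\mathbb R$ and apply Plancherel's theorem. It then suffices to prove that
\begin{equation}\label{goal}
\frac1Y\int_{-Y}^Y\sum_{q\le Q}\sum_a\int w(x)^2|f(x)|^2dx\,d\tau\ll HK^2\,\Gamma\Delta\log X,
\end{equation}
where $a$ is restricted by the class of $\gamma$, and
\[
f(x)=\sum_m\sum_j\lambda(j,m)V\Big(\frac kK\Big)k^{i\tau}e\Big(-\frac{xm}{qk}\Big),\qquad k=qj+dm .
\]

We make two simplifications. First, a smooth cut-off replaces $w^2$ by a function $w_1$ as in Lemma~\ref{bilinear}, with negligible error. Second, fix a smooth $V_1$ supported in $[\frac13,3]$ and equal to $1$ on $[\frac12,2]$. We may insert the factor $V_1(kR/(K|m|))$ into $f$, and then remove $V(k/K)$ by Mellin inversion. This shifts $\tau$ by a variable $\nu$, against a weight $O((1+|\nu|)^{-j})$. Values $|\nu|>X^\eps$ are negligible, and for the others we replace $Y$ by $Y+|\nu|$. So we may assume that $f$ has $V_1(kR/(K|m|))$ in place of $V(k/K)$.

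\smallskip
\textsl{Transformation.} Apply Poisson summation to $j$ modulo $16|m|$, and substitute $k=|m|Kv/R$. Up to a constant factor of modulus $\frac1{16}$,
\begin{equation}\label{dual}
f(x)=\frac K{Rq}\sum_{l\in\mathbb Z}b_l(\tau)\,e\Big(\frac{ld}{16q}\Big)J_l,\qquad
b_l(\tau)=\sum_m|m|^{i\tau}\sum_{j\bmod16m}\lambda(j,m)\,e\Big(\frac{lj}{16m}\Big),
\end{equation}
where
\[
J_l=\int V_1(v)e(G(v))\,dv,\qquad G(v)=\frac{\tau\log v}{2\pi}\mp z\Big(\frac x{Xv}+\frac{lv}{16L}\Big),\qquad L=\frac{XR^2}{K^2},\qquad z=\frac{\sqrt{XL}}q .
\]
By positivity, we replace the sum over $a$ in \eqref{goal} by a sum over all $d\bmod16q$. We have $L\le16T$, $K\ll X^{0.656}$ and $Q\le X^{0.305}$. Therefore
\begin{equation}\label{zsize}
z\ge X/(KQ)\gg X^{0.039},\qquad\text{and}\qquad z\gg X^{0.13}\ \text{ in the first range of \eqref{ranges}}.
\end{equation}

We claim that, for every $N>0$,
\begin{equation}\label{bl}
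\frac1Y\int_{-Y}^Y\sum_{|l|\le N}|b_l(\tau)|^2d\tau\ll R^2(N+R+R^2/Y).
\end{equation}
We may assume that $N\ge1$. Insert $\Omega(\tau/Y)\Omega(l/N)$ and expand the square. The integral over $\tau$ leaves $O(R+R^2/Y)$ pairs $(m_1,m_2)$. The sum over $l$ is $O(N)$, and it vanishes unless $j_1/(16m_1)-j_2/(16m_2)$ is within $1/N$ of an integer.

If this difference is an integer, then the two terms coincide, because $(j_i,m_i)=1$. This happens $O(R^2)$ times in all. For fixed $m_1,m_2$, the difference runs over the multiples of $1/(16[m_1,m_2])$ modulo $1$, taking each value $16(m_1,m_2)$ times. So it is non-zero and within $1/N$ of an integer $O(R^2/N)$ times. This proves \eqref{bl}. We also note that
\begin{equation}\label{ident}
\frac{L+R+R^2/Y}{\sqrt{XL}}=\Gamma\sqrt{\frac LX}+\frac KX\ll\frac\Gamma Q .
\end{equation}

Let $C_1$ be a large constant. We distinguish three cases.

\smallskip
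\textsl{Case 1: the moduli $q$ with $z\le C_1Y$.} By \eqref{zsize}, these occur only in the second range of \eqref{ranges}. We have $|2G''+vG'''|\asymp z$. So $[\frac13,3]$ splits into $O(1)$ intervals, on each of which $|G''|\gg z$ or $|G'''|\gg z$. Van der Corput's lemma gives $J_l\ll z^{-1/3}$.

Integration by parts shows that the terms with $|l|>N=X^\eps LY/z$ are negligible. Moreover, $N=X^{\eps}Yzq^2/X\le q$ and $L\ll N$. By orthogonality in $d$ and \eqref{bl}, these moduli contribute to \eqref{goal} an amount
\[
\ll HK^2\sum_q\frac{z^{-2/3}}q(\Gamma N+R)\ll HK^2\,\Gamma X^\eps\Big(\frac{Y^{4/3}H}X+\frac{Y^{1/3}KQ}X\Big)\ll HK^2\,\Gamma X^{0.07}.
\]
Here we used $R=zKq/X$. This is acceptable, since $\Delta\ge X^{0.085}$.

\smallskip
\textsl{Case 2: the moduli $q$ with $z>C_1Y$, when $\Delta=T/Q$ or $L\le Q$.} Integration by parts shows that only positive $l\asymp L$ matter. Since $|G''|\asymp z$, we have $J_l\ll z^{-1/2}$. For any numbers $\beta_l$ supported on $l\asymp L$, we have $\sum_{d}|\sum_l\beta_le(ld/16q)|^2\ll(q+L)\sum|\beta_l|^2$. Combining this with \eqref{bl} and \eqref{ident}, we obtain a contribution
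\[
\ll HK^2\sum_{q\le Q}\Big(1+\frac Lq\Big)\frac{L+R+R^2/Y}{\sqrt{XL}}\ll HK^2\,\Gamma\Big(1+\frac{L\log X}Q\Big)\ll HK^2\,\Gamma\Delta\log X .
\]

\smallskip
\textsl{Case 3: $\Delta=1$ and $L>Q$.} Here $z\ge(X/Q)^{1/2}\ge X^{0.34}$, so that $Y^2/z\ll X^{-0.09}$. Again only positive $l\asymp L$ matter. With $v_l=4\sqrt{xL/(Xl)}$ and $Z=\sqrt{xl}/(4q)\asymp z$, we have
\[
J_l=v_l^{1+i\tau}\int V_1(v_ls)s^{i\tau}e\big(\mp Z(s+1/s)\big)\,ds .
\]
The $j$th derivative of the amplitude is $O(Y^j)$. By stationary phase \cite[Theorem~7.7.5]{Ho}, for any fixed $n$ the integral equals
\[
e(\mp2Z)\sum_{j<n}Z^{-1/2-j}P_j+O\big((Y^2/z)^n\big).
\]
Here $P_j$ is a linear combination of the quantities $v_l^iV_1^{(i)}(v_l)$ with $i\le2j$, and its coefficients are polynomials in $\tau$ of degree at most $2j$. We take $n$ so large that the error is negligible.

Mellin inversion of the fixed functions $v^iV_1^{(i)}(v)$ separates $x$ from $l$. Thus $J_l$ is a superposition, of bounded total mass, of terms
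\[
z^{-1/2}\,\alpha_1(x,q,\tau)\,\alpha_2(l,\tau)\,e\Big(\mp\frac{\sqrt{xl}}{2q}\Big),\qquad|\alpha_1|,|\alpha_2|\le1 .
\]
Insert this into \eqref{dual}, and apply Lemma~\ref{bilinear} with $\beta_l=\alpha_2(l,\tau)b_l(\tau)$. Since $q^2z=q\sqrt{XL}$, equations~\eqref{bl} and~\eqref{ident} bound the left side of \eqref{goal} by
\[
\ll\frac{K^2}{R^2\sqrt{XL}}\cdot HQ\cdot R^2(L+R+R^2/Y)\ll HK^2\,\Gamma .
\]
This proves \eqref{goal}, and hence Lemma~\ref{gauss}. \qed

\section{Proof of Proposition~\ref{key} without GRH}\label{s6}

Recall that $T=X^{2/5-\eta}$. Let $\phi$ be a bump, with parameters $U$ and $Y=1+|u|U$.

\subsection{A bound from the quadratic large sieve}
We first show that
\begin{equation}\label{rough}
\|S_\phi^A\|^2\ll X^\eps T\Big(\frac1{AU}+\frac1{UY}+X^{-1/2}\Big).
\end{equation}
We have $|S^A_\phi(p)|\ll X^{-1/2}|\sum_dc_d\chi_p(d)|$ with $c_d\ll X^\eps$. The $c_d$ are supported on those $d$ for which $\phi(d/X)\ne0$ and $a^2\mid d$ for some $a\in(A,2A]$. There are $O(X/(AU)+A)$ such $d$.

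If $d_1\ne d_2$ and $d_1d_2=\square$, write $d_i=d_0f_i^2$ with $d_0$ squarefree and $f_i\geq1$. For fixed $d_0$, the support of $\phi$ confines $f_i$ to an interval of length $O(\sqrt{X/(UY|d_0|)})$. So there are $O(X/(UY|d_0|))$ such pairs for each $d_0$, and $O(X\log X/(UY))$ in all. Equation~\eqref{rough} now follows from \eqref{HB}, applied separately to positive and negative $d$.

In particular,
\begin{equation}\label{done}
U\min(A,Y)\gg X^{2/5}\quad\Longrightarrow\quad\|S^A_\phi\|^2\ll X^{\eps-\eta}.
\end{equation}

\subsection{Analysis of $A<A_0$}
Here $U\ge U_0$, and by \eqref{done} we may assume that $U\le X^{2/5}$. By \eqref{poisson}, up to a negligible error we have $S_{\phi,a}(p)=g(p,X/p)$, where
\[
g(p,v)=\frac1{2a^2}\sum_{0<|k|\le a^2UX^\eps}(-1)^k\chi_p(k)\wt\phi\Big(\frac{kv}{2a^2}\Big).
\]
Both $\wt\phi$ and its derivative are $O(1/U)$. For fixed $v$, the first part of Lemma~\ref{PV} gives
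\[
\|g(\cdot,v)\|+U^{-1}\|\partial_vg(\cdot,v)\|\ll X^\eps\big(U^{-1/2}+a(U/H)^{1/2}\big).
\]
For $p\in I$, the number $X/p$ lies in an interval of length $O(1/T)$. Integrating $\partial_vg$ over this interval and summing over $a$, we obtain
\[
\|S^A_\phi\|\ll X^\eps\Big(1+\frac UT\Big)\Big(\frac{A_0}{U^{1/2}}+\frac{A_0^2U^{1/2}}{H^{1/2}}\Big)\ll X^\eps\big(X^{-5\kappa}+X^{2\kappa+\eta-1/10}\big).
\]
This is acceptable.

\subsection{Analysis of $A\ge A_0$}
We consider four cases. In the first three, the integral over $t$ is split into the ranges $|t|\le2^iY$. In the first two, the values of $t$ beyond the relevant range of \eqref{ranges} are negligible, by the convexity bound and the decay in \eqref{direct}. The mean value theorem for Dirichlet polynomials gives
\begin{equation}\label{mvt}
\int|\mathcal M_A(t)|^2(1+|t|/Y)^{-j}dt\ll1+Y/A\qquad(j\geq2).
\end{equation}

\smallskip
\textsl{Case 1: $Y\le X^{1/10}$.} The Vinogradov--Korobov bound for $1/\zeta$ \cite[Theorem~8.29]{IK} and Perron's formula give $\mathcal M_A(t)\ll(\log X)^{-B}$ for every fixed $B$, uniformly for $A\ge X^\kappa$ and $|t|\le X$. By \eqref{direct} and the first range of Proposition~\ref{second}, we have $\|S^A_\phi\|\ll(\log X)^{C/2-B}$. We take $B=C/2+4$.

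\smallskip
\textsl{Case 2: $X^{1/10}<Y\le X^{3/10}$ and $A\ge X^{1/10}$.} Apply Cauchy's inequality to \eqref{direct}. The second range of Proposition~\ref{second} and \eqref{mvt} give
\[
\|S^A_\phi\|^2\ll X^\eps\,\frac TQ\Big(\frac1Y+\frac1A\Big)\ll X^{\eps-3\eta/2}.
\]

\smallskip
\textsl{Case 3: $A<X^{1/10}<Y$ and $AU\le X^{2/5}$.} In \eqref{poisson}, only the terms with $|k|\le K=A^2UX^\eps$ matter. For $x>0$ and $\Re s=\frac12$, we have
\[
\int_0^\infty\xi^{s-1}e(\pm\xi x)\,d\xi=\Gamma(s)e^{\pm i\pi s/2}(2\pi x)^{-s},
\]
and the factor $\Gamma(s)e^{\pm i\pi s/2}$ is bounded on this line. So the Mellin transforms of $\wt\phi(\pm\xi)$ also satisfy the bound \eqref{mellin}. Mellin inversion in the sum over $k$ therefore gives \eqref{direct}, with $L(\frac12+it,\chi_p)$ replaced by $\sum_{1\le k\le K}(-1)^k\chi_p(k)k^{-1/2-it}$. By Cauchy's inequality, Lemma~\ref{PV} and \eqref{mvt},
\[
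\|S^A_\phi\|^2\ll\frac{X^\eps}U\Big(1+\frac{A^4U^2}{YH}\Big)\frac YA\ll X^\eps\Big(\frac1A+\frac{A^3U}H\Big)\ll X^\eps\big(X^{-\kappa}+X^{-\eta}\big),
\]
since $A^3U\le X^{3/5}$.

\smallskip
\textsl{Case 4: the remaining parameters.} Either $Y>X^{3/10}$ and $A\ge X^{1/10}$, or $A<X^{1/10}<Y$ and $AU>X^{2/5}$. Since $U\gg Y$, both alternatives give $U\min(A,Y)\gg X^{2/5}$, and \eqref{done} applies.

\smallskip
This completes the proof of Proposition~\ref{key}, and hence of Theorems~\ref{thm1}--\ref{thm3}. \qed

\end{document}
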